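\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cout}{\bar{\mathcal C}}
\newcommand{\Cin}{\underline{\mathcal C}}
\newcommand{\Cpub}{\mathcal C_{\text{pub}}}
\newcommand{\Cpriv}{\mathcal C_{\text{priv}}}
\newcommand{\Rx}[1]{\ensuremath{\text{Rx}_{#1}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Capacity Theorem for Two-Receiver Broadcast
Packet Erasure Channels with Feedback and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A broadcast packet erasure channel with two receivers is considered, in which
a finite Markov chain governs the erasures and the transmitter learns both
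erasures and states one slot late. Heindlmaier, Reyhanian and Saeedi Bidokhti
placed its capacity region between two bounds, and the outer one is now known
to be tight. A short, self-contained proof is given, which includes tightness.
The converse follows a single conditional entropy. The code applies the same
random linear rule in every slot and is analyzed by one union bound. No
auxiliary random variables, queues, flow problems or drift estimates are
needed. The header overhead, which the packet model neglects, is bounded
explicitly.
\end{abstract}

\section{Introduction}

Feedback is of no help on a physically degraded broadcast channel
\cite{elgamal}, but it can enlarge the capacity region of other broadcast
channels \cite{ozarow}. The broadcast packet erasure channel (BPEC) is a rare
case in which the gain can be computed. For two receivers and no memory,
Georgiadis and Tassiulas \cite{GT} showed that the region is given by
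\begin{align*}
\frac{R_1}{1-\epsilon_1}+\frac{R_2}{1-\epsilon_{12}}\le 1,\qquad
\frac{R_1}{1-\epsilon_{12}}+\frac{R_2}{1-\epsilon_2}\le 1,
\end{align*}
where receiver $j$ loses a packet with probability $\epsilon_j$ and both lose
it with probability $\epsilon_{12}$. Results for more receivers appear in
\cite{GGT,wang}.

Heindlmaier, Reyhanian and Saeedi Bidokhti \cite{HRS} let the erasure
probabilities depend on a Markov state that is revealed to the transmitter
strictly causally. Their main theorem consists of an inner and an outer bound.
They derive the outer bound with three auxiliary random variables, and the
inner bound by routing packets through a network of queues.

The gap between the bounds is closed by a coding operation of Wang and Han
\cite{WH} and Kuo and Wang \cite{KW}, which adds two packets that nobody has
heard yet. Heindlmaier and Saeedi Bidokhti \cite{HS15,HS18} used it to prove
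that the outer bound is the capacity region. The scheme of \cite{KW} has seven
coding operations. The streamlined one in \cite{HS15} has five. Its analysis
invokes max-flow min-cut duality, obtains four cuts for each receiver, and
then modifies the scheme until two of them are redundant.

The contribution of this paper is a simpler proof of the theorem of \cite{HRS},
in the sharp form of \cite{HS18}. The transmitter keeps a list of everything
that has been overheard. Each packet is a random linear combination of this
list, plus fresh information for neither, one or both of the receivers. A
receiver tests a candidate message by rebuilding the list from it. Splitting
the block at the first slot where the rebuilt list is wrong yields exactly the
two rate constraints of the outer bound.

Several ingredients are borrowed. The genie in the converse is the one of
\cite{ozarow,GT,HRS}, and comparing entropies slot by slot is the mechanism of
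the entropy leakage lemma of Vahid, Maddah-Ali and Avestimehr \cite{VMA}.
Sending combinations of overheard symbols goes back to \cite{GT}; see also
\cite{wang,MAT}. Adding two fresh symbols is the operation of \cite{WH,KW},
which is related to the poison and remedy packets of \cite{traskov}.
Classifying a false message by where it first becomes distinguishable is
familiar from tree codes \cite{gallager} and network coding \cite{ACLY,dana}.
What appears to be new is the single encoding rule, together with its decoder
and its analysis.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the
theorem. The converse is in Section~\ref{sec:UB} and the code in
Section~\ref{sec:ach}. Section~\ref{sec:disc} contains comments that the proof
does not depend on.

\section{Notation and System Model}
\label{sec:model}

\subsection{Notation}
We write $X^t$ for $(X_1,\dots,X_t)$ and $Y_j^t$ for
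$(Y_{j,1},\dots,Y_{j,t})$. A packet has $L$ bits and is an element of $\F_q$,
where $q=2^L$. Logarithms have base $q$, so a packet has entropy at most $1$.

\subsection{System Model}
The states $S_0,S_1,\dots$ form an irreducible aperiodic Markov chain on a
finite set $\mc S$, started in its stationary distribution $\pi$. Given the
states, the erasure pairs $\underline Z_t=(Z_{1,t},Z_{2,t})\in\{0,1\}^2$ are
independent, with a time-invariant law $P_{\underline Z_t|S_t}$. In slot $t$
the transmitter sends $X_t\in\F_q$. Receiver \Rx{j} observes $Y_{j,t}=X_t$ if
$Z_{j,t}=0$, and an erasure symbol otherwise. We mostly use the delivery
indicators
\begin{align*}
D_{j,t}=1-Z_{j,t},\qquad D_{12,t}=1-Z_{1,t}Z_{2,t}.
\end{align*}
Thus $D_{12,t}=1$ when at least one receiver hears slot $t$.

Let $\Gamma_t=(S_0,\dots,S_t,\underline Z_1,\dots,\underline Z_t)$ be the
channel history. Given $S_{t-1}=s$, let $\epsilon_j(s)$ be the probability
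that $Z_{j,t}=1$, and let $\epsilon_{12}(s)$ be the probability that
$\underline Z_t=(1,1)$. By the Markov property,
\begin{align}
\E[D_{j,t}|\Gamma_{t-1}]=1-\epsilon_j(S_{t-1}),\qquad
\E[D_{12,t}|\Gamma_{t-1}]=1-\epsilon_{12}(S_{t-1}).
\label{eq:markov}
\end{align}

The messages $W_1,W_2$ are independent of each other and of the channel, and
$W_j$ is uniform on $\F_q^{\lfloor nR_j\rfloor}$. The input $X_t$ is a
function of $(W_1,W_2,\Gamma_{t-1})$.\footnote{If $S_0$ is withheld from the
transmitter, it can leave the first slot idle.} A rate pair is achievable if
the probability that some receiver misses its message can be driven to zero as
$n\to\infty$. A capacity region is the closed convex hull of the achievable
pairs.

To use a coded packet, a receiver must know what has been combined in it. The
model of \cite{HRS} assumes $L\gg1$, and the cost of this control information
is not counted. The convention is spelled out in \cite{HS18}, where the
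feedback is shared with both receivers and headers are neglected. We treat both
ways of making it precise:
\begin{itemize}
\item[(i)] Control information is free: \Rx{j} decodes from
$(Y_j^n,\Gamma_n)$. The capacity region is denoted by $\Cpub$.
\item[(ii)] Control information is paid for: \Rx{j} decodes from $Y_j^n$
alone, and $L$ is large. The capacity region is denoted by $\Cpriv(L)$.
\end{itemize}
Clearly $\Cpriv(L)\subseteq\Cpub$. Let $\rho$ be the smallest positive number
among the two delivery rates $\sum_s\pi_s(1-\epsilon_j(s))$, $j=1,2$. We
exclude the trivial channel for which both vanish.

\section{Main Result}
\label{sec:main}

The outer bound $\Cout$ of \cite{HRS} is the set of nonnegative pairs
$(R_1,R_2)$ for which some $x,y\in[0,1]^{\mc S}$ satisfy
\begin{align}
R_1&\le\alpha_1:=\sum_{s}\pi_s(1-\epsilon_{12}(s))(1-y_s),&
R_1&\le\beta_1:=\sum_{s}\pi_s(1-\epsilon_1(s))\,x_s,\label{eq:R1}\\
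R_2&\le\alpha_2:=\sum_{s}\pi_s(1-\epsilon_{12}(s))(1-x_s),&
R_2&\le\beta_2:=\sum_{s}\pi_s(1-\epsilon_2(s))\,y_s.\label{eq:R2}
\end{align}
It is a projection of a polytope, hence closed and convex. The inner bound
$\Cin$ of \cite{HRS} has the further constraints $x_s+y_s\ge1$, $s\in\mc S$,
so $\Cin\subseteq\Cout$.

\begin{thm}
\label{thm:main}
For every packet length $L\ge1$,
\begin{align}
\Cin\subseteq\Cpub=\Cout
\qquad\text{and}\qquad
\Big(1+\frac{5}{\rho L}\Big)^{-1}\Cout\subseteq\Cpriv(L)\subseteq\Cout .
\label{eq:main}
\end{align}
\end{thm}

Under either convention, then, the capacity region lies between $\Cin$ and
$\Cout$, which is \cite[Theorem~1]{HRS}. Moreover it equals $\Cout$, exactly
under (i) and as $L\to\infty$ under (ii). The limit in (ii) cannot be avoided,
even for $\Cin$; see Section~\ref{sec:length}.

Besides elementary properties of entropy and Fano's inequality, the proof uses
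only the strong law for Markov chains \cite[Theorem~1.10.2]{norris}: time
averages of a function of an irreducible finite chain converge almost surely
to its stationary mean.

\section{The Converse}
\label{sec:UB}

We show that $\Cpub\subseteq\Cout$. Take codes of rates $(R_1,R_2)$ with
vanishing error probability. Since $\Gamma_n$ is independent of the messages,
Fano's inequality gives
\begin{align}
nR_j\le I(W_j;Y_j^n|\Gamma_n)+o(n),\qquad j=1,2.
\label{eq:fano}
\end{align}

Fix a realization $\gamma$ of $\Gamma_n$, and let the subscript $\gamma$
indicate conditioning on it. The indicators $D_{1,t}$ and $D_{12,t}$ are then
constants, and the messages remain independent and uniform. Define
\begin{align*}
\eta_t=H_\gamma(X_t|W_1Y_1^{t-1}Y_2^{t-1})\in[0,1].
\end{align*}
This number is a cost for \Rx{1} and a gain for \Rx{2}:
\begin{align}
I_\gamma(W_1;Y_1^n)&=\sum_{t=1}^nD_{1,t}\,I_\gamma(W_1;X_t|Y_1^{t-1})
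\stackrel{(a)}{\le}\sum_{t=1}^nD_{1,t}(1-\eta_t),\label{eq:cost}\\
I_\gamma(W_2;Y_2^n)&\stackrel{(b)}{\le}H_\gamma(Y_1^nY_2^n|W_1)
=\sum_{t=1}^nD_{12,t}\,\eta_t .\label{eq:gain}
\end{align}
Both equalities are the chain rule. Step $(a)$ uses
$H_\gamma(X_t|Y_1^{t-1})\le1$ and $H_\gamma(X_t|W_1Y_1^{t-1})\ge\eta_t$. Step
$(b)$ uses $I_\gamma(W_2;Y_2^n)\le I_\gamma(W_2;Y_1^nY_2^n|W_1)$, which holds
because the messages are independent.

Now average over $\gamma$. The variables $X_t,Y_1^{t-1},Y_2^{t-1}$ are
functions of the messages and $\Gamma_{t-1}$, so $\eta_t$ depends on $\gamma$
only through $\Gamma_{t-1}$. By \eqref{eq:markov} we may therefore replace
$D_{1,t}$ and $D_{12,t}$ inside the expectation by $1-\epsilon_1(S_{t-1})$ and
$1-\epsilon_{12}(S_{t-1})$. With
\begin{align*}
x_s=1-\frac1n\sum_{t=1}^n\E[\eta_t|S_{t-1}=s]\in[0,1]
\end{align*}
and $S_{t-1}\sim\pi$, the right sides of \eqref{eq:cost} and \eqref{eq:gain}
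have means $n\beta_1$ and $n\alpha_2$. Hence \eqref{eq:fano} gives
$R_1\le\beta_1+o(1)$ and $R_2\le\alpha_2+o(1)$.

Exchanging the receivers produces $y\in[0,1]^{\mc S}$ with
$R_2\le\beta_2+o(1)$ and $R_1\le\alpha_1+o(1)$. Any limit point of $(x,y)$ as
$n\to\infty$ satisfies \eqref{eq:R1} and \eqref{eq:R2}. This proves the
converse.

\section{Achievable Scheme}
\label{sec:ach}

Fix $x,y\in[0,1]^{\mc S}$. We show that $(R_1,R_2)$ is achievable under (i) if
each $R_j$ is either zero or smaller than $\min(\alpha_j,\beta_j)$. Such pairs
are dense in $\Cout$ as $x$ and $y$ vary. Section~\ref{sec:control} then
passes to (ii).

\subsection{Encoding}
For every slot $t$ draw, all independently, two numbers
$\Theta_{1,t},\Theta_{2,t}$ uniform on $(0,1)$ and three uniformly random
linear maps
\begin{align*}
g_{1,t}:\F_q^{\lfloor nR_1\rfloor}\to\F_q,\qquad
g_{2,t}:\F_q^{\lfloor nR_2\rfloor}\to\F_q,\qquad
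f_t:\F_q^{2(t-1)}\to\F_q .
\end{align*}
They form the codebook and are known to all three terminals. Note that such a
map sends any fixed nonzero vector to a uniform element of $\F_q$.

Two binary flags decide whose fresh information enters slot $t$. We set
$A_{1,t}=1$ if and only if $\Theta_{1,t}>y_{S_{t-1}}$, and $A_{2,t}=1$ if and
only if $\Theta_{2,t}>x_{S_{t-1}}$. The fresh symbols are
\begin{align*}
U_t=A_{1,t}\,g_{1,t}(W_1),\qquad V_t=A_{2,t}\,g_{2,t}(W_2).
\end{align*}
The transmitter sends $X_t$ and, once the feedback has arrived, appends $K_t$
to its list, where
\begin{align}
X_t=f_t(K^{t-1})+U_t+V_t,\qquad K_t=(D_{2,t}U_t,\;D_{1,t}V_t).
\label{eq:enc}
\end{align}
In words, a fresh symbol is listed whenever the receiver for which it is
\emph{not} intended hears the slot. This is the whole encoder.

\subsection{Decoding}
By symmetry it suffices to treat \Rx{1}. If it knew $W_1$ and the list so far,
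it could subtract $f_t(K^{t-1})+U_t$ from a received packet, obtain $V_t$, and
so continue the list. It carries out this computation for every candidate
message $w$. For $t=1,\dots,n$ it sets
\begin{align*}
\hat U_t=A_{1,t}\,g_{1,t}(w),\qquad
\hat V_t=\begin{cases}
Y_{1,t}-f_t(\hat K^{t-1})-\hat U_t&\text{if }D_{1,t}=1,\\
0&\text{if }D_{1,t}=0,
\end{cases}
\qquad
\hat K_t=(D_{2,t}\hat U_t,\;\hat V_t).
\end{align*}
Call $w$ \emph{consistent} if $\hat V_t=0$ in every slot with $A_{2,t}=0$. The
decoder outputs the consistent candidate if there is exactly one.

\subsection{Probability of Error}
Put $e=w-W_1$ and $\Delta_t=\hat K_t-K_t$. Substituting \eqref{eq:enc} into
the definition of $\hat K_t$ gives
\begin{align}
\Delta_t=\Big(D_{2,t}A_{1,t}\,g_{1,t}(e),\;\;
-D_{1,t}\big[f_t(\Delta^{t-1})+A_{1,t}\,g_{1,t}(e)\big]\Big).
\label{eq:delta}
\end{align}
Since $V_t=0$ when $A_{2,t}=0$, the candidate $w$ is consistent if and only if
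the second entry of $\Delta_t$ vanishes whenever $A_{2,t}=0$. For $e=0$ all
$\Delta_t$ vanish by induction, so the true message is always consistent.

For $\tau=1,\dots,n+1$ let
\begin{align}
N(\tau)=\sum_{t=1}^{\tau-1}A_{1,t}D_{12,t}
+\sum_{t=\tau+1}^{n}(1-A_{2,t})D_{1,t}.
\label{eq:N}
\end{align}

\begin{lemma}
\label{lem:false}
Given the messages, flags and erasures, each $w\ne W_1$ is consistent with
probability at most $\sum_{\tau=1}^{n+1}q^{-N(\tau)}$.
\end{lemma}

\begin{IEEEproof}
The conditioning leaves the linear maps independent and uniform. Let $\sigma$
be the first slot with $\Delta_\sigma\ne0$, and let $\sigma=n+1$ if there is
none. Fix $\tau$, and suppose that $\sigma=\tau$ and that $w$ is consistent.
Then each slot counted in \eqref{eq:N} forces a coincidence.
\begin{itemize}
\item Let $t<\tau$ and $A_{1,t}=D_{12,t}=1$. Here $\Delta^{t-1}=0$, so
\eqref{eq:delta} reads $\Delta_t=(D_{2,t},-D_{1,t})\,g_{1,t}(e)$. As
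$\Delta_t=0$ and some receiver hears the slot, the event
\begin{align*}
\mc E_t=\{g_{1,t}(e)=0\}
\end{align*}
occurs.
\item Let $t>\tau$, $A_{2,t}=0$ and $D_{1,t}=1$. Here $\Delta^{t-1}\ne0$
because it contains $\Delta_\tau$. By consistency and \eqref{eq:delta}, the
event
\begin{align*}
\mc E_t=\{\Delta^{t-1}\ne0\ \text{ and }\
f_t(\Delta^{t-1})=-A_{1,t}\,g_{1,t}(e)\}
\end{align*}
occurs.
\end{itemize}
Each $\mc E_t$ is determined by the maps of slots $1,\dots,t$. Given the maps
of slots $1,\dots,t-1$, which fix $\Delta^{t-1}$, it has probability at most
$1/q$. In the first case this holds because $e\ne0$, and in the second because
$f_t$ is independent of $g_{1,t}$. So all $N(\tau)$ events occur with
probability at most $q^{-N(\tau)}$. Summing over $\tau$ proves the lemma.
\end{IEEEproof}

By Lemma~\ref{lem:false} and the union bound over $w$, the error probability
of \Rx{1}, given the flags and erasures, is at most
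\begin{align}
(n+1)\,q^{\,nR_1-\min_\tau N(\tau)}.
\label{eq:union}
\end{align}

It remains to count slots. The tuples
$(S_{t-1},S_t,A_{1,t},A_{2,t},\underline Z_t)$ form a stationary finite Markov
chain that is irreducible on its support. Given $S_{t-1}=s$, the flags are
independent of $\underline Z_t$, with $\Pr[A_{1,t}=1]=1-y_s$ and
$\Pr[A_{2,t}=0]=x_s$. Hence the terms of the two sums in \eqref{eq:N} have
means $\alpha_1$ and $\beta_1$. By the strong law, their partial sums up to
time $k$ are almost surely $\alpha_1k+o(k)$ and $\beta_1k+o(k)$, and these
errors are $o(n)$ uniformly over $k\le n$. Therefore, almost surely and
uniformly in $\tau$,
\begin{align*}
N(\tau)=\alpha_1(\tau-1)+\beta_1(n-\tau)+o(n)
\ge n\min(\alpha_1,\beta_1)-o(n).
\end{align*}

If $R_1<\min(\alpha_1,\beta_1)$, then \eqref{eq:union} tends to zero almost
surely. Conditional error probabilities are at most $1$, so by bounded
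convergence the average error probability of \Rx{1} tends to zero. If $R_1=0$,
there is nothing to decode. The same holds for \Rx{2}.

Finally, for each $n$ fix a codebook for which the sum of the two error
probabilities is at most its average. The flags are then functions of the
states, so the receivers can compute them from $\Gamma_n$. Together with the
converse, this proves $\Cpub=\Cout$.

\subsection{Sending the Control Information}
\label{sec:control}
The decoders use $\Gamma_n$ only through the $4n$ bits
$(A_{1,t},A_{2,t},D_{1,t},D_{2,t})_{t\le n}$, which the transmitter knows after
slot $n$. It sends this record in $m=\lceil5n/(\rho L)\rceil$ further slots,
using an independent uniform codeword in $\F_q^m$ for each of the $2^{4n}$
possible records.

A receiver whose delivery rate is zero has $R_j=0$ throughout $\Cout$ and
needs nothing. By the strong law, any other receiver hears at least
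$0.9\rho m$ of these slots with probability tending to one. In that case some
wrong codeword agrees with what it heard with probability at most
$2^{4n}q^{-0.9\rho m}\le2^{-n/2}$. So for some choice of the codewords, the
receivers recover the record from their own outputs with probability tending
to one, and then decode as before. The rates shrink by the factor
$n/(n+m)\to(1+5/(\rho L))^{-1}$. The proof of Theorem~\ref{thm:main} is
complete.

\section{Discussion}
\label{sec:disc}

\subsection{Comparison with Queue-Based Schemes}
The code mirrors the converse. An observer who knows $W_1$ and the past
outputs can predict $X_t$ unless $A_{2,t}=1$. Thus $1-x_s$, an average entropy
in Section~\ref{sec:UB}, becomes the probability of a flag in
Section~\ref{sec:ach}.

This also explains the extra constraint in $\Cin$. Two flags with
probabilities $1-y_s$ and $1-x_s$ can be made mutually exclusive exactly when
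$x_s+y_s\ge1$. The schemes of \cite{HRS} never put fresh information for both
receivers into one slot. Allowing it requires new queues and operations in
\cite{KW,HS15}, whereas Lemma~\ref{lem:false} does not treat such slots
separately.

\begin{remark}
Each $\hat V_t$ is an affine function of $w$, so decoding amounts to solving a
linear system. The queue-based schemes have practical advantages that ours
lacks: they use only XOR operations and can serve dynamic arrivals. The
stability of the max-weight policy \cite[Proposition~1]{HRS} is a separate
result, which the capacity theorem does not need and which we do not reprove.
\end{remark}

\subsection{The Role of the Packet Length}
\label{sec:length}
One may ask whether the factor in \eqref{eq:main} can be removed, so that the
inner bound holds at a fixed $L$ with no control information at all. It
cannot.

\begin{prop}
\label{prop:finite}
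There is a channel with four states such that $\Cin\not\subseteq\Cpriv(L)$ for
every finite $L$.
\end{prop}

The proof is in the Appendix. Hence the inner bound of \cite{HRS} has to be
read under one of the conventions (i) and (ii), and Theorem~\ref{thm:main}
covers both. For memoryless channels, the price of unshared feedback is
bounded in \cite{GGT}.

\section{Conclusion}
The capacity region of the two-receiver BPEC with feedback and a visible
Markov state follows from two entropy inequalities and one union bound. In
this proof, reaching the outer bound of \cite{HRS} takes no more work than
reaching the inner bound. It would be interesting to determine $\Cpriv(L)$ for
short packets.

\appendix[Proof of Proposition~\ref{prop:finite}]
Let $B_0,B_1,\dots$ be independent fair bits and let $S_t=(B_t,B_{t+1})$, so
that the transmitter knows $B_t$ before slot $t$. \Rx{1} hears every slot.
\Rx{2} hears slot $t$ surely if $B_t=0$, and with probability $1/2$ if
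$B_t=1$. For $s=(b',b)$ we have $\epsilon_1(s)=\epsilon_{12}(s)=0$ and
$\epsilon_2(s)=b/2$. The choice $x_s=b$, $y_s=1-b$ shows that
$(\frac12,\frac12)\in\Cin$.

Now take codes with vanishing error probability in which \Rx{j} sees only
$Y_j^n$. Let $T_t=(W_2,Y_2^{t-1},B_0,\dots,B_{t-1})$, which is independent of
$(B_t,Z_{2,t})$. Let $P_t$ and $Q_t$ be the conditional laws of $X_t$ given
$T_t$ and given $B_t=0$ and $B_t=1$, respectively. Since $(T_t,B_t)$ is a
function of $(W_2,X^{t-1},\Gamma_n)$, Fano's inequality gives
\begin{align*}
nR_1-o(n)\le H(X^n|W_2\Gamma_n)\le\sum_{t=1}^nH(X_t|T_tB_t)
=\sum_{t=1}^n\E\,\frac{H(P_t)+H(Q_t)}{2}.
\end{align*}
\Rx{2} hears slot $t$ with probability $3/4$. Given this event and $T_t$, the
law of $X_t$ is $\frac23P_t+\frac13Q_t$. Later erasures are independent of
$(T_t,Y_{2,t})$, and $T_t$ determines the earlier ones. Hence
\begin{align*}
nR_2-o(n)&\le H(Y_2^n|Z_2^n)-H(Y_2^n|W_2Z_2^n)
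\le\frac{3n}{4}-\sum_{t=1}^nH(Y_{2,t}|T_tZ_2^n)
=\frac34\sum_{t=1}^n\Big(1-\E\,H\big(\tfrac23P_t+\tfrac13Q_t\big)\Big).
\end{align*}
Together these bounds give $\frac34R_1+R_2\le\frac34(1+\mu)$ on $\Cpriv(L)$,
where
\begin{align*}
\mu=\max_{P,Q}\Big[\frac{H(P)+H(Q)}{2}-H\big(\tfrac23P+\tfrac13Q\big)\Big]
\end{align*}
and the maximum is over the compact set of pairs of laws on $\F_q$. By strict
concavity the bracket is at most $(H(Q)-H(P))/6$, with equality only if $P=Q$.
That quantity is at most $1/6$, with equality only if $P\ne Q$. Thus
$\mu<1/6$, and $\frac34R_1+R_2<\frac78$ on $\Cpriv(L)$. This excludes
$(\frac12,\frac12)$.

\end{document}
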